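\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Grig}{\mathcal{G}}
\newcommand{\Vee}{\mathcal{S}}
\newcommand{\Voro}{\mathcal{V}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\w}[1]{\textup{\texttt{#1}}}
\newcommand{\sym}[1]{\ensuremath{\,\llbracket #1\rrbracket}}

\title{Optimal SFT covers for actions of the first Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorchuk and Salo proved that three standard actions of the first Grigorchuk group are factors of subshifts of finite type, and asked whether there are simple covers with finite fibers. We give explicit minimal covers on two and three symbols, and show that their fibers are as small as possible. The least fiber size of an SFT cover is $3$ for the action on the substitutive $\Z$-shift, $6$ for the action on Schreier graphs, and $3$ for the action on the boundary of the binary tree.
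\end{abstract}

\section{Introduction}

\subsection{Symbolic dynamics}

A subshift of finite type (SFT) on a group is the set of colorings of the group that obey finitely many local rules. Many actions that cannot be defined by local rules become definable once auxiliary symbols are allowed, that is, they have an \emph{SFT cover}. The fibers of the covering map measure how much auxiliary information is used. On $\Z$, every subshift with an SFT cover has a finite-to-$1$ SFT cover \cite{LiMa}. On other groups much less is known about how small the fibers can be.

We study this problem for the first Grigorchuk group $\Grig=\langle a,b,c,d\rangle$ \cite{Gr80} and three of its actions, which are related by factor maps
\[ \Vee\longrightarrow\Voro\longrightarrow\Tree. \]
Here $\Tree$ is the boundary of the binary tree. The space $\Vee$ is a minimal substitutive $\Z$-shift, on which $\Grig$ acts by moving the origin \cite{MB15,GLN17}. Its quotient by reversal is Vorobets' system of Schreier graphs $\Voro$ \cite{Vo12}.

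\subsection{Simulation and cocycle extensions}

The main theorem of Grigorchuk and Salo \cite{GS} says that $(\Grig,\Vee)$ is a sofic shift but not an SFT. They deduce the same for $\Voro$, and hence that $\Tree$ has an SFT cover. Their covers come from the simulation theorem of Barbieri \cite{Ba19}, which gives no bound on the fibers. They ask \cite[Question~1]{GS} whether the three systems have nice covers, and in particular covers that are finite-to-$1$ on a residual or full measure set. We know of no earlier progress on this question.

The closest result concerns the lamplighter group. Bartholdi and Salo \cite[Proposition~5.14]{BaSa24} found a $9$-to-$1$ cocycle extension of its natural action which is an SFT, and this example is pointed out in \cite{GS}. Our cover of $\Vee$ is also a cocycle extension. Two other ideas we use have precedents. Marcinkowski and Nowak \cite{MaNo14} counted modulo an odd prime to exclude periodic tilings associated with $\Grig$. Proving that a tiling is hierarchical by showing that its rules reappear at the next scale is a classical method, see \cite{Ro71}.

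\subsection{Results}

Let $V=\{e,b,c,d\}$, a Klein four-subgroup of $\Grig$. Collapsing the cosets $Vg$ in the Cayley graph gives a $4$-regular graph, in which the neighbors of $Vg$ are the cosets $Vasg$ with $s\in V$. We define two SFTs by coloring this graph.

Let $X_3\subset\Z_3^{\Grig}$ consist of the $3$-colorings in which every vertex has exactly two neighbors of each of the other two colors. Let $X_2$ consist of the colorings by $0$ and $1$ in which no two $1$s are adjacent and every $0$ is adjacent to exactly two $1$s. In formulas,
\[ X_2=\Big\{x\in\{0,1\}^{\Grig}\;\Big|\; x_{sg}=x_g \text{ for } s\in V, \text{ and } \sum_{s\in V}x_{asg}=2-2x_g, \text{ for all } g\Big\}. \]

Let $\Grig$ act on $\Vee\times\Z_3$ by adding the displacement of the origin to the second coordinate.

\begin{theorem}
\label{thm:Three}
The SFT $X_3$ is topologically conjugate to $(\Grig,\Vee\times\Z_3)$. It is minimal and uniquely ergodic. It is an exactly $3$-to-$1$ cover of $\Vee$ and an exactly $6$-to-$1$ cover of $\Voro$.
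\end{theorem}

\begin{theorem}
\label{thm:Two}
The SFT $X_2$ is a minimal and uniquely ergodic cover of $\Tree$. Its fibers have $7$ points over the countable orbit of $1^\infty$, and $3$ points elsewhere.
\end{theorem}

These theorems answer the question of Grigorchuk and Salo, and they give a proof of soficity that uses no simulation. None of the four numbers can be lowered.

\begin{theorem}
\label{thm:Lower}
Let $X$ be any SFT on $\Grig$.
\begin{enumerate}
\item Every fiber of a factor map $X\to\Vee$ has at least $3$ points.
\item Every fiber of a factor map $X\to\Voro$ has at least $6$ points.
\item Every fiber of a factor map $X\to\Tree$ has at least $3$ points, and some fiber has at least $7$.
\end{enumerate}
\end{theorem}

This strengthens the other half of the main theorem of \cite{GS}, namely that $\Vee$ is not itself an SFT. We also note that $X_3\to\Vee$ is an open constant-to-$1$ factor map from an SFT onto a proper sofic shift. A side remark in \cite[Section~8]{GS}, not used in the proofs there, states that such maps preserve the SFT property. On $\Grig$ they do not.

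\subsection{Structure of the paper}

Sections~\ref{sec:Prelim} and~\ref{sec:Group} collect definitions and known facts. In Section~\ref{sec:Local} we show, by a finite case analysis, that the rule of $X_2$ forces the first level of the tree. In Section~\ref{sec:Covers} we iterate this and prove Theorems~\ref{thm:Three} and~\ref{thm:Two}. Section~\ref{sec:Blocks} develops a cut-and-paste method for arbitrary covers with small fibers, and Section~\ref{sec:Lower} applies it to prove Theorem~\ref{thm:Lower}. The last two sections are independent of Sections~\ref{sec:Local} and~\ref{sec:Covers}.

\section{Preliminaries}
\label{sec:Prelim}

All actions are left actions, and $e$ is the identity element. A group $G$ acts on $\Sigma^G$, for a finite alphabet $\Sigma$, by $(gx)_h=x_{hg}$. A \emph{subshift} is a closed invariant subset, and an \emph{SFT} is a subshift defined by finitely many forbidden patterns. A \emph{factor map} is a continuous equivariant surjection, and its domain is a \emph{cover} of its image.

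The Schreier graph of a $G$-set has an edge labeled $s$ from $z$ to $sz$ for each generator $s$. The element \emph{read along} a path with successive labels $s_1,\dots,s_m$ is $s_m\cdots s_1$.

Let $X$ be an SFT on a finitely generated group. After passing to a higher block presentation, $X$ is defined by a list of allowed pairs $(x_g,x_{sg})$ for each generator $s$. We then call $x_e$ the \emph{color} of $x$. By using larger blocks we can make the color determine any given continuous function from $X$ to a finite set. A \emph{valid coloring} of a $G$-set $Z$ is a map $Z\to\Sigma$ that puts an allowed pair on every edge. Valid colorings correspond to equivariant maps $Z\to X$.

Let $\pi:X\to Z$ be a factor map from a subshift. Call $\xi\in Z$ \emph{generic} if for every continuous map $\ell$ from $X$ to a finite set, the set $\ell(\pi^{-1}(\eta))$ is constant for $\eta$ near $\xi$.

\begin{lemma}
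\label{lem:Generic}
The generic points form a residual set. If $Z$ is minimal and the least fiber size $k$ is finite, then the fiber of every generic point has size $k$.
\end{lemma}

\begin{proof}
For each of the countably many clopen sets $C\subset X$, the set $\pi(C)$ is closed, so its boundary is nowhere dense. Points outside these boundaries are generic. If the fiber of a generic point had more than $k$ points, so would all nearby fibers. But fibers of size $k$ occur along a dense orbit.
\end{proof}

\section{The group $\Grig$ and its actions}
\label{sec:Group}

\subsection{The tree}

Let $\Tree=\{0,1\}^{\N}$, and let $[u]$ be the set of sequences with prefix $u$. The generator $a$ flips the first digit. The others fix it, and are given by
\[ b=(a,c),\qquad c=(a,d),\qquad d=(e,b), \]
where $g=(g|_0,g|_1)$ and the sections $g|_u\in\Grig$ are defined by $g(u\xi)=g(u)\,g|_u(\xi)$. We write $G_u$ for the stabilizer of the word $u$ and $N_u$ for the pointwise stabilizer of $[u]$. The stabilizer of $\xi\in\Tree$ is $\St(\xi)$, and $\St^0(\xi)$ is the union of the groups $N_u$ over the prefixes $u$ of $\xi$. We use the following standard facts, see \cite[Chapter~VIII]{Ha00} and \cite{Ly85,Vo12}.

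\begin{itemize}
\item[(G1)] The group $\Grig$ is a $2$-group and is transitive on each level $\{0,1\}^n$. The element $ac$ has order $8$.
\item[(G2)] Let $H=\langle a\rangle*V$, and let $\kappa$ be its endomorphism $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$, $d\mapsto c$. The kernel of $H\to\Grig$ is normally generated by the elements $\kappa^n(ad)^4$ and $\kappa^n(adacac)^4$ for $n\geq0$.
\item[(G3)] The normal closure $K$ of $(ab)^2$ has finite index. Let $K_u$ be the group that acts as $K$ on $[u]\cong\Tree$ and trivially elsewhere. Then $K_{u0}\times K_{u1}\leq K_u\leq\Grig$.
\item[(G4)] Two points of $\Tree$ are in the same orbit if and only if they differ in finitely many digits. Points outside the orbit of $1^\infty$ are called \emph{regular}, and satisfy $\St(\xi)=\St^0(\xi)$.
\end{itemize}

By (G2), $\kappa$ induces an endomorphism of $\Grig$. It satisfies $\kappa(g)(1\xi)=1g(\xi)$. Also by (G2), every homomorphism from $H$ to a group of exponent dividing $4$ factors through $\Grig$.

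\begin{lemma}
\label{lem:Fixed}
A finite-index subgroup of $\St^0(\xi)$ fixes no point of $\Tree$ other than $\xi$.
\end{lemma}

\begin{proof}
Given $\eta\neq\xi$, take a prefix $u$ of $\eta$ that is not a prefix of $\xi$. Then $K_u\leq\St^0(\xi)$, and the $K_u$-orbit of $\eta$ is infinite.
\end{proof}

\begin{lemma}
\label{lem:Transitive}
For every orbit $O\subset\Tree$, word $u$ and digit $i$, the group $K_u$ is transitive on $O\cap[ui]$.
\end{lemma}

\begin{proof}
By (G4) we may assume that $u$ is empty, and conjugating by $a$, that $i=1$. The group $G_1=\langle V,aVa\rangle$ is transitive on $O\cap[1]$. Modulo $K$ it is generated by the commuting elements $b$, $d$ and $ada$. These fix $[110]$, $[1110]$ and $[1]$ pointwise, respectively. In a transitive action of an abelian group, an element with a fixed point acts trivially. So $G_1/K$ acts trivially on the set of $K$-orbits in $O\cap[1]$, and there is only one.
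\end{proof}

\subsection{The $\Z$-subshift and the Schreier graphs}

Let $w_1=a$ and $w_{n+1}=w_n\alpha_nw_n$, where $\alpha_1,\alpha_2,\dots$ is the periodic sequence $D,C,B,D,C,B,\dots$. Let $w_\infty=\lim w_n$. The subshift $\Vee\subset\{a,B,C,D\}^{\Z}$ consists of the sequences all of whose finite subwords occur in the words $w_n$. For each $n$, every point of $\Vee$ is a concatenation of copies of $w_n$ separated by single capital letters. The subshift is closed under reversal, and it contains $w_\infty^{\mathrm{rev}}\alpha w_\infty$ for each capital $\alpha$.

A word in which $a$ alternates with capitals defines a graph whose vertices are the gaps between letters, together with the ends of the word. A letter $a$ is an edge labeled $a$. A capital is a \emph{link}: the generator of the same name fixes its two vertices, and the other two nontrivial elements of $V$ exchange them. An end of the word is fixed by $V$.

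The group $\Grig$ acts on $\omega\in\Vee$ by moving the origin, which is the gap between $\omega_{-1}$ and $\omega_0$, in this graph. The system $\Voro$ is the quotient of $\Vee$ by reversal about the origin, and $\Vee\to\Voro$ is exactly $2$-to-$1$. If $g$ moves the origin of $\omega$ by $m$ steps to the right, then $g\omega=\sigma^m\omega$ for the shift $\sigma$, and we put
\[ g(\omega,j)=(\sigma^m\omega,j+m),\qquad (\omega,j)\in\Vee\times\Z_3. \]
The following facts can be found in \cite{BaGr00,Vo12,GLN17} and \cite[Section~3]{GS}.

\begin{itemize}
\item[(G5)] The Schreier graph of $\{0,1\}^n$ is the graph of $w_n$, with ends $1^n$ and $1^{n-1}0$. The Schreier graph of a regular orbit is the graph of a point of $\Vee$. That of $\Grig/\St^0(1^\infty)$ consists of four copies of the ray $w_\infty$, whose initial vertices are permuted freely by $V$ instead of being fixed.
\item[(G6)] There is a factor map $\Vee\to\Tree$ that passes through $\Voro$. Its fiber over a regular point $\xi$ consists of the two readings of the Schreier graph of $\Grig\xi$ with origin at $\xi$. The other fibers are finite.
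\end{itemize}

\section{The system $X_2$ factors onto the first level}
\label{sec:Local}

In this section we prove the following.

\begin{proposition}
\label{prop:Level}
There is a clopen partition $X_2=X^0\sqcup X^1$ whose parts are preserved by $V$ and exchanged by $a$, such that $dx=x$ for all $x\in X^0$.
\end{proposition}

\subsection{Words on an octagon}

For $i\in\Z_8$ and $x\in X_2$ put
\[ t_i=(ac)^i,\qquad g_i=t_i^{-1}dt_i,\qquad x(i)=x_{t_i}. \]
The involution $g_i$ is supported on $[1]$ for even $i$ and on $[0]$ for odd $i$. So \emph{$g_i$ and $g_j$ commute whenever $i-j$ is odd}, which we use without comment. The four values $x_{ast_i}$, $s\in V$, are $x(i\pm1)$ and $(g_ix)(i\pm1)$. Hence $(g_ix)(i)=x(i)$ and
\begin{equation}
\label{eq:Rule}
x(i-1)+(g_ix)(i-1)+x(i+1)+(g_ix)(i+1)=2-2x(i).
\end{equation}

Call $i$ \emph{active} in $x$ if $(g_ix)(i+1)\neq x(i+1)$. By \eqref{eq:Rule} this is equivalent to $(g_ix)(i-1)\neq x(i-1)$, and it implies $x(i)=0$. Now $g_{i+1}$ commutes with $g_i$ and preserves the value at $i+1$, so it preserves activity at $i$. The same holds for $g_{i-1}$ and $g_i$. In particular, if $i$ is active then $x(i)=(g_{i+1}x)(i)=0$, so $i+1$ is not active.

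The \emph{word} of $x$ is the cyclic word of length $8$ with the letter \w{*} at the active positions and the letter $x(i)$ at the other positions $i$. No two letters \w{1} are adjacent, no two letters \w{*} are adjacent, and each \w{0} has exactly one neighbor \w{1}. So consecutive letters \w{1} are separated by one of \w{*}, \w{00}, \w{*0}, \w{0*}, \w{0*0}. The possible words, written from position $0$ to position $7$, are the following.
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$A_0$ & \w{*1*1*1*1} & $M_0$ & \w{*01*1*10} & $T_0$ & \w{*1uu1vv1}\\
$A_1$ & \w{1*1*1*1*} & $M_1$ & \w{0*01*1*1} & $T_1$ & \w{1*1uu1vv}\\
 & & $M_2$ & \w{10*01*1*} & $T_2$ & \w{v1*1uu1v}\\
 & & $M_3$ & \w{*10*01*1} & $T_3$ & \w{vv1*1uu1}\\
$P_0$ & \w{*010*010} & $M_4$ & \w{1*10*01*} & $T_4$ & \w{1vv1*1uu}\\
$P_1$ & \w{0*010*01} & $M_5$ & \w{*1*10*01} & $T_5$ & \w{u1vv1*1u}\\
$P_2$ & \w{10*010*0} & $M_6$ & \w{1*1*10*0} & $T_6$ & \w{uu1vv1*1}\\
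$P_3$ & \w{010*010*} & $M_7$ & \w{01*1*10*} & $T_7$ & \w{1uu1vv1*}
\end{tabular}
\end{center}
Each of \w{uu} and \w{vv} stands for one of \w{00}, \w{*0}, \w{0*}. The names denote the corresponding clopen subsets of $X_2$, which we call \emph{types}, with $A_{i+2}=A_i$ and $P_{i+4}=P_i$. The type of $x$ determines all the values $x(i)$. We write $A=A_0\cup A_1$ and $M=\bigcup_iM_i$.

For $\lambda,\mu\in\{0,2,3\}$, let $T_i^{\lambda\mu}\subset T_i$ be the set of points whose active positions are $i$, $i+\lambda$ and $i-\mu$. A dot stands for an unspecified superscript. For example, the word of $T_1^{30}$ is \w{1*10*100}.

The \emph{view at $i$} consists of the letters at $i-1,i,i+1$. By the above, $g_i$ preserves the view at $i$, except that it exchanges
\[ \w{1*1}\leftrightarrow\w{0*0},\qquad \w{1*0}\leftrightarrow\w{0*1}. \]

The elements $ac$ and $c$ act on words by a rotation and a reflection, and they permute the $g_i$ accordingly by conjugation. So every statement below stays true under a substitution $i\mapsto m+i$ or $i\mapsto m-i$ of positions and subscripts, where a reflection also exchanges the two superscripts. We indicate the substitution used by writing $\sym{m+i}$ or $\sym{m-i}$ after a reference.

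\subsection{Commuting squares}

\begin{lemma}
\label{lem:Edges}
The following hold.
\begin{itemize}
\item[\textup{(L1)}] If $x$ has \w{1*} at positions $2,3$, then $g_0x$ does not have \w{01} there.
\item[\textup{(L2)}] $g_3P_0\subset P_0\cup M_4\cup T_1^{30}\cup T_1^{32}$.
\item[\textup{(L3)}] $g_0T_0\subset P_0$.
\item[\textup{(L4)}] $g_3T_0^{\lambda\cdot}\subset T_0$ for $\lambda\neq3$, and $g_3T_0^{3\cdot}\subset T_1^{2\cdot}$, and $g_2T_0^{0\cdot}\subset T_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(L1) Otherwise $g_3x$ has \w{0*} at $2,3$, and hence value $1$ at position $1$. But $g_0g_3x$ has \w{01} at $2,3$, and hence value $0$ at position $1$. So $0$ is active in both points, and the word of $g_0g_3x$ begins with \w{*00}, which is impossible.

(L2) The view \w{10*} at $3$ occurs only in $P_0$, $M_4$, $T_1^{3\cdot}$ and $T_6^{\cdot2}$. At positions $5,6$ the type $P_0$ has \w{01}, while $T_1^{33}$ and $T_6$ have \w{1*}. Apply (L1)\sym{3+i}.

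(L3) We first note that for any $x$,
\begin{equation}
\label{eq:List}
g_0x\in M_0\implies g_3x\in P_3\cup M_7\cup T_2\cup P_0\cup M_0.
\end{equation}
Indeed, $g_3g_0x\in P_3\cup M_3$ by the view at $3$. Moreover $g_0P_3\subset P_3\cup M_7\cup T_2$ by (L2)\sym{3-i}, and $g_0M_3\subset P_0\cup M_0$ by the view at $0$.

Now let $x\in T_0$, so that $g_0x\in P_0\cup M_0$. The view of $g_3x$ at $3$ is \w{001}, \w{*01} or \w{1*0}. No type on the right of \eqref{eq:List} has such a view, so $g_0x\in P_0$.

(L4) Let $x\in T_0^{\lambda\cdot}$. By (L3) and (L2), the point $g_3x=g_0g_3g_0x$ either has the view \w{1*1} at $0$ or has \w{1*} at $0,1$. If $\lambda\neq3$, its view at $3$ is \w{001} or \w{*01}. This is compatible only with the first option, and gives $T_0$. If $\lambda=3$, the view is \w{1*0}. This is compatible only with the second option, and gives $T_1^{2\cdot}$.

Finally, the view \w{100} at $2$ occurs only in $T_0^{0\cdot}$ and $T_5^{\cdot0}$. The first claim\sym{5-i} gives $g_2T_5^{\cdot0}\subset T_5$, and the last claim follows because $g_2$ is an involution.
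\end{proof}

Call $p\in P_0$ \emph{special} if $g_3p\notin P_0$. Our aim is to show that there are no special points.

\begin{lemma}
\label{lem:Square}
Let $p\in P_0$, and put $x=g_0p$, $y=g_3p$ and $z=g_3x=g_0y$. Then $p$ is special if and only if $3$ is active in $x$. If $p$ is not special, then $x$ and $z$ have the same type. If $p$ is special, then one of the following rows applies.
\[
\begin{array}{c|ccc}
\text{row} & x & y & z\\ \hline
1 & M_3 & M_4 & A_1\\
2 & M_3 & T_1^{30} & M_6\\
3 & T_0^{3\cdot} & M_4 & T_1^{22}\\
4 & T_0^{3\cdot} & T_1^{30} & T_1^{20}\cup T_1^{23}\\
5 & T_0^{3\cdot} & T_1^{32} & T_1^{22}
\end{array}
\]
\end{lemma}

\begin{proof}
By its view at $0$, the point $x$ lies in $A_0$, $M_3$, $M_5$ or $T_0$. The views of these types at $3$ are \w{*1*}, \w{0*0}, \w{*10} and \w{uu1}. If $y\in P_0$, then $z$ is in the same list. Since \w{1*1} and \w{1*0} are not among these views, $3$ is then not active. So $x$ and $z$ have the same view at $3$, and hence the same type.

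If $y\notin P_0$, then by (L2) the words of $y$ and $z$ begin with \w{1*}. So $z\notin T_0$, and $2$ is active in neither $z$ nor $x$. Using (L4), we get $x\in M_3\cup T_0^{3\cdot}$, and $3$ is active. If $x\in M_3$, then $z$ begins with \w{1*1*1}, so $z\in A_1\cup M_6$. If $x\in T_0^{3\cdot}$, then $z\in T_1^{2\cdot}$ by (L4). The points $y$ and $z$ have the same letter at $7$. This leaves the five rows and the case $y\in T_1^{32}$, $z\in A_1$, which (L1)\sym{-i} excludes.
\end{proof}

\begin{lemma}
\label{lem:More}
The following hold.
\begin{itemize}
\item[\textup{(L5)}] For $x\in M_3$, the types of $(g_0x,g_3x,g_6x)$ are $(P_0,A_1,P_6)$, $(P_0,M_6,M_6)$ or $(M_0,M_0,P_6)$.
\item[\textup{(L6)}] Row $5$ does not occur. If $p\in P_0$ and $y=g_3p\in M_4$, then $g_7y\in P_7$.
\item[\textup{(L7)}] If $p\in P_0$ and $g_3p\in T_1^{30}$, then $g_4p$ lies in $M_7\cup T_4$, and it is active at $2$ but not at $6$.
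\end{itemize}
\end{lemma}

\begin{proof}
(L5) If $g_0x\in P_0$, then $g_3x\in A_1\cup M_6$ by Lemma~\ref{lem:Square}. Otherwise $g_0x\in M_0$. Since $g_3x$ has the view \w{1*1} at $3$, \eqref{eq:List} then gives $g_3x\in M_0$. Combine this with the same statement\sym{6-i}.

(L6) Let $p\in P_0$ and $y=g_3p$. Then $g_2y\notin T_1^{0\cdot}$. Otherwise (L4)\sym{1+i} would give $g_2p=g_3g_2y\in T_1$, whereas $1$ is active in neither $p$ nor $g_2p$. We show that a failure of either claim forces $g_2y\in T_1^{03}$.

Suppose $y\in M_4$ and $g_7y\notin P_7$, so that $g_7y\in M_7$. Then $g_2g_7y\in P_2$ by (L5)\sym{4+i}. This point is in row~2\sym{2-i}, with $y$ in the role of $z$. So $g_2y\in T_1^{03}$.

Suppose $y\in T_1^{32}$. By the view at $7$ we have $g_7y\in T_5^{2\cdot}\cup T_2^{\cdot3}$. By (L4)\sym{1+i} we have $g_4y\in T_2$, and then $g_7g_4y\in T_2\cup T_1$ by (L4)\sym{2-i}. So $g_7y$ has value $0$ at $4$, and therefore lies in $T_2^{\cdot3}$. By (L3)\sym{2+i}, $g_2g_7y\in P_2$. This point is in row~4\sym{2-i}, with $y$ in the role of $z$. So again $g_2y\in T_1^{03}$.

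(L7) By (L4)\sym{1+i}, the point $g_4g_3p$ lies in $T_2^{2\cdot}$, so it has \w{*1*01} at positions $2,\dots,6$. Its image $g_4p$ under $g_3$ has \w{*1*1} at $2,\dots,5$, by its views at $3$ and $4$. It is not active at $6$, by (L1)\sym{3+i}. Only $M_7$ and $T_4$ fit.
\end{proof}

\begin{lemma}
\label{lem:NoSpecial}
There are no special points, and $M$ is empty.
\end{lemma}

\begin{proof}
\emph{Row 1 does not occur.} Let $z\in A_1$, so that $g_3z\in P_3\cup M_3$. In the first case $g_0z\in A_1$ by Lemma~\ref{lem:Square}\sym{3-i}, since $0$ is not active in $z$. In the second case $g_0g_3z\in P_0$ by (L5), and $g_0z\in M_4$ by row~1. By symmetry, for $z\in A$ and any $i$, we have $g_iz\in M$ if and only if $g_{i+3}z\in M$. So either none or all of the eight points $g_iz$ are in $M$. In the latter case we call $z$ \emph{bad}, and then $g_iz\in M_{i+4}$ whenever $z(i)=1$. We must show that there are no bad points.

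Let $z\in A_1$ be bad, and put $x=g_3z$, $y=g_0z$ and $p=g_0x$, as in row~1. By (L6) we have $g_7y\in P_7$, and the same argument\sym{-i} gives $g_1y\in P_1$. So $g_4y\in A_0$ by (L5)\sym{1+i}, and this point is bad. Hence $g_4p=g_3g_4y$ lies in $M_7$, which is not active at $1$. By Lemma~\ref{lem:Square}\sym{4-i},
\[ g_0g_1x=g_1p\in P_0. \]
Also $g_6x\in P_6$ by (L5), and $x$ is not active at $1$. So Lemma~\ref{lem:Square}\sym{6+i} gives $g_6g_1x\in P_6$ and $g_1x\in M_3$. By (L5), $g_3g_1x$ is a bad point of $A_1$.

Thus applying $g_3,g_1,g_3$ in turn to a bad point of $A_1$ gives two points of $M$ and then a bad point of $A_1$. By\sym{4-i}, the same holds for $g_1,g_3,g_1$. So when $g_3$ and $g_1$ are applied alternately, we can return to $z$ only after a multiple of $3$ steps. But the order of $g_1g_3$ is a power of $2$, a contradiction.

\emph{Row 2 does not occur.} Let $p$ and $x$ be as in row~2. By (L5), $x'=g_6x$ lies in $M_6$. By (L5)\sym{3+i},
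\begin{equation}
\label{eq:xprime}
g_3x'\in M_3,\qquad g_1x'\in P_1.
\end{equation}
Row~2\sym{1-i}, applied to $g_1x'$, gives $g_1x\in T_0^{03}$. So $q=g_1p=g_0g_1x$ lies in $P_0$ by (L3). By Lemma~\ref{lem:Square}\sym{4-i}, the points $g_4p$ and $g_4q=g_1g_4p$ have the same type. The first is active at $2$ by (L7), and hence so is the second.

Since $g_0q\in T_0^{03}$, rows 3 and~4\sym{-i} give $g_5q\in M_4\cup T_7^{03}$. In the second case (L7)\sym{-i} would say that $g_4q$ is not active at $2$. So $g_5q\in M_4$, and $g_1g_5q\in P_1$ by (L6)\sym{-i}. As there are no bad points, (L5)\sym{1+i} shows that $m=g_4g_5q$ lies in $M_7$. Then $g_2m\in P_2$ by (L5)\sym{4+i}. Since $m$ is not active at $5$, Lemma~\ref{lem:Square}\sym{2+i} gives $g_4q=g_5m\in M_7$. Therefore $g_4p\in M_7$.

Now row~2\sym{4+i} gives $g_7p\in T_5^{30}$. So $g_7x=g_0g_7p\in T_6$ by (L4)\sym{5+i}, and $g_7x'=g_6g_7x\in P_6=P_2$ by (L3)\sym{6+i}. Applying (L6)\sym{2-i} to $g_7x'$, we get $g_3x'\in P_3$. This contradicts \eqref{eq:xprime}.

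By (L5), a point of $M$ would give row~1 or row~2 up to symmetry. So $M$ is empty, and only row~4 remains.

\emph{Row 4 does not occur.} Let $p$ be special, so that $y=g_3p\in T_1^{30}$. Then $g_4y\in T_2$ by (L4)\sym{1+i}, and $q=g_2g_4y\in P_2$ by (L3)\sym{2+i}. By (L7), $g_4p$ lies in $T_4$ and is active at $2$. So $g_3q=g_2g_4p$ has value $1$ at position $1$, and is not in $P_2$. Row~4\sym{6-i}, applied to $q$, gives
\begin{equation}
\label{eq:Last}
g_6q\in T_6^{\cdot3},\qquad g_2g_4p\in T_5^{03}.
\end{equation}
Note that the second statement has been proved for every special $p$.

Next, $g_1y\in P_1$ by (L3)\sym{1+i}, and row~4\sym{1+i} gives $g_4g_1y\in T_2^{30}$. So $g_1q=g_2g_4g_1y$ lies in $P_2$ and is special\sym{2+i}. By \eqref{eq:Last}\sym{2+i} we get $g_4g_6g_1q\in T_7^{03}$. Applying $g_1$ and (L4)\sym{7+i}, we find $g_4g_6q\in T_7$, so this point has value $0$ at $5$. But by \eqref{eq:Last} the view of $g_6q$ at $4$ is \w{*01}, so $g_4g_6q$ has value $1$ at $5$. This is a contradiction.
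\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Level}]
Let $X^1$ be the union of the types with even subscript, and $X^0$ the union of those with odd subscript. These sets are preserved by $c$ and exchanged by $ac$, hence exchanged by $a$.

We claim that for odd $j$, the element $g_j$ preserves every type with even subscript. By symmetry it suffices to treat $P_0$, $A_0$ and $T_0$. By Lemmas~\ref{lem:Square} and~\ref{lem:NoSpecial}, the elements $g_{\pm3}$ preserve all three. Since $P_0=P_4$ and $A_0=A_4$, the elements $g_{\pm1}$ preserve $P_0$ and $A_0$. They then preserve $g_0P_0=A_0\cup T_0$, and hence $T_0$. This proves the claim. Likewise, for even $j$, the element $g_j$ preserves every type with odd subscript. So all the $g_j$, including $d=g_0$, preserve $X^0$ and $X^1$.

The subgroup generated by the $g_j$ contains $d$ and is normalized by $a$ and $c$. So every $g\in\Grig$ can be written as $thh'$, where $t\in\langle a,c\rangle$, and $h$ and $h'$ are products of the $g_j$ with even and odd $j$ respectively. Let $x\in X^0$. The points $hh'x$ and $hh'dx=hdh'x$ both have the type of $h'x\in X^0$. So they agree at $t$, which is of the form $t_i$ or $ct_i$. This says that $x_g=(dx)_g$.
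\end{proof}

\section{The systems $X_2$ and $X_3$ are finite-to-$1$ covers}
\label{sec:Covers}

Write $\epsilon(x)=i$ for $x\in X^i$. Define $\Phi(x)_g=x_{\kappa(g)}$ for $x\in X^1$, and $\Phi(x)=\Phi(ax)$ for $x\in X^0$.

\begin{lemma}
\label{lem:Renormalize}
The map $(\epsilon,\Phi)$ is a continuous injection $X_2\to\{0,1\}\times X_2$. It is equivariant for the action $g(i,y)=(g(i),g|_i\,y)$.
\end{lemma}

\begin{proof}
The group $\kappa(\Grig)$ preserves $X^1$, and on this set $\Phi(\kappa(g)x)=g\Phi(x)$. This gives equivariance under $b,c,d$ on $X^1$. For $x\in X^0$ we have $\Phi(dx)=\Phi(x)$ and
\[ \Phi(bx)=\Phi(cx)=\Phi(aca\cdot ax)=a\Phi(x), \]
since $dx=x$. Equivariance under $a$ holds by definition.

For $y\in X^0$, the equality $dy=y$ turns the rule of $X_2$ into
\begin{equation}
\label{eq:Straight}
y_a+y_e+y_{ac}=1.
\end{equation}
Let $x\in X^1$, and sum \eqref{eq:Straight} over $y=asx$ for $s\in V$. We get
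\[ 4x_e+(2-2x_e)+\sum_{s\in V}x_{acas}=4, \]
which is the rule of $X_2$ for $\Phi(x)$ at $e$. Replacing $x$ by $\kappa(g)x$ gives the rule at $g$. Clearly $\Phi(x)$ is constant on the cosets $Vg$, so $\Phi(x)\in X_2$.

Finally, $x_e=\Phi(x)_e$ on $X^1$, and $x_e=1-\Phi(x)_e-\Phi(x)_a$ on $X^0$ by \eqref{eq:Straight}. So the image of $x$ determines $x_e$, and by equivariance it determines $x$.
\end{proof}

\begin{lemma}
\label{lem:Fibers}
The map $\pi(x)=(\epsilon(\Phi^nx))_{n\in\N}$ from $X_2$ to $\Tree$ is continuous and equivariant. The fiber $\pi^{-1}(\xi)$ is the set of points of $X_2$ fixed by $\St^0(\xi)$.
\end{lemma}

\begin{proof}
Let $u$ be the prefix of $\pi(x)$ of length $n$. By iterating Lemma~\ref{lem:Renormalize}, the map $x\mapsto(u,\Phi^nx)$ is injective and is equivariant for the action $g(u,y)=(g(u),g|_u\,y)$. So $\pi$ is equivariant, and $N_u$ fixes $x$. Conversely, if $\St^0(\xi)$ fixes $x$, then $\pi(x)=\xi$ by Lemma~\ref{lem:Fixed}.
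\end{proof}

The configurations fixed by $\St^0(\xi)$ are the functions on $\Grig/\St^0(\xi)$. It remains to solve the local rules on the graphs described in (G5).

\begin{proof}[Proof of Theorem~\ref{thm:Three}]
For $z=(\omega,j)\in\Vee\times\Z_3$, give the letter $\omega_m$ the color $j+m$. The action carries the colors along with the letters, and the colors of successive capitals decrease by $1$. Let $\Theta(z)_g$ be the color of the capital next to the origin in $gz$. Two elements of $V$ fix the origin and two move it across this capital, so $\Theta(z)\in X_3$. The map $\Theta$ is continuous and equivariant.

It is also injective. If $x=\Theta(z)$, then $x_a-x_e$ tells us on which side of the origin the capital is. The nontrivial $s\in V$ with $x_{as}=x_a$ tells us which capital it is, and $x_e$ then gives $j$. Moving the origin step by step, we recover all of $\omega$.

For surjectivity, let $x\in X_3$. The indicator functions of its three colors are points $x^0,x^1,x^2$ of $X_2$ with sum $1$. Two of them have the same value of $\epsilon$. Suppose this value is $0$, the other case being symmetric. By Proposition~\ref{prop:Level} these two points are fixed by $g_i$ for all even $i$, and hence so is the third. So the third has no even active position, and it lies in $X^0$ too. The points $\Phi(x^0),\Phi(x^1),\Phi(x^2)$ thus again have sum $1$. By induction, $x^0,x^1,x^2$ have the same image $\xi$ under $\pi$, and so $x$ is fixed by $\St^0(\xi)$.

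If $\xi$ is regular, then $x$ is a coloring of the links of a point of $\Vee$ in which any three successive links have distinct colors. In one of the two reading directions the colors decrease by $1$, so $x$ is in the image of $\Theta$.

Otherwise $x$ is a coloring of the graph with four rays. Starting from the color of the center, the colors increase along two rays and decrease along the other two. Some $s\in V$ exchanges the initial vertices of the first two rays, and it also exchanges those of the other two. Identifying the rays in these pairs gives a coloring of $w_\infty^{\mathrm{rev}}\alpha w_\infty\in\Vee$, where $\alpha$ is the capital named by $s$. So again $x$ is in the image of $\Theta$. Thus $\Theta$ is a conjugacy, and the claims about fibers follow.

The homeomorphism $(\omega,j)\mapsto(\sigma\omega,j+1)$ is locally given by elements of $\Grig$, and these are locally given by its powers. So it has the same orbits and invariant measures as $\Grig$. In any point of $\Vee$, copies of $w_n$ follow one another with period $2^n$, which is prime to $3$. Hence the three colored versions of $w_n$ follow one another cyclically, separated by single letters. It follows that every colored word that occurs at all occurs in every point, with a uniform frequency. This proves minimality and unique ergodicity.
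\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
We count the fibers using Lemma~\ref{lem:Fibers}. On a line, the rule of $X_2$ says that exactly one of any three successive links has value $1$. There are $3$ solutions. On the graph with four rays, a solution is determined by its values on the center and on the four adjacent links, and these are subject only to the rule at the center. There is one solution with value $1$ at the center and there are $\binom42=6$ with value $0$. In particular $\pi$ is onto.

Each of these solutions is the indicator function of the color $0$ in a point of $X_3$. So $X_2$ is a factor of $X_3$, and is minimal and uniquely ergodic.
\end{proof}

\section{Basic constructions on covers with small fibers}
\label{sec:Blocks}

In this section $\pi:X\to\Tree$ is an arbitrary SFT cover whose least fiber size $k$ is finite. Since $\Tree$ has no finite orbits, neither does $X$. As in \cite[Section~7]{GS}, we will try to produce finite orbits from pieces of a Schreier graph. The new difficulties are that the cover need not be given by a local rule over the graph, and that point stabilizers may permute the fibers.

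\subsection{Blocks}

By Lemma~\ref{lem:Generic}, fix a regular generic point $\xi$. Let $O=\Grig\xi$ and $Y=\pi^{-1}(O)$. Recode $X$ as in Section~\ref{sec:Prelim}, so that the $k$ points over $\xi$ have distinct colors, and let $Q$ be the set of these colors. For a long enough prefix $u$ of $\xi$, the set of colors in every fiber over $[u]$ is $Q$. For $\eta\in O\cap[u]$ the fiber has $k$ points, and we write $(\eta,q)$ for the one of color $q$. For $g\in G_u$ define $\gamma(g,\eta)\in\Sym(Q)$ by
\[ g(\eta,q)=(g\eta,\gamma(g,\eta)q). \]
If $g$ fixes $\eta$ and $h\in G_u$, then
\begin{equation}
\label{eq:Conj}
\gamma(hgh^{-1},h\eta)=\gamma(h,\eta)\,\gamma(g,\eta)\,\gamma(h,\eta)^{-1}.
\end{equation}

Let $\Lambda=\gamma(\St(\xi),\xi)$, which is a $2$-group, and choose a finite set $F\subset\St(\xi)$ that maps onto it. Since $\xi$ is regular and generic, we may lengthen $u$ so that $F\subset N_u$ and $\gamma(g,\cdot)$ is constant on $O\cap[u]$ for each $g\in F$. Then $\gamma(\St(\eta),\eta)=\Lambda$ for all $\eta\in O\cap[u]$, because this group contains $\Lambda$ and is conjugate to it. We also assume that $u$ contains a $0$. Let $u'$ and $v$ be the prefixes of $\xi$ of lengths $|u|+1$ and $n=|u|+2$.

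The vertex $v$ cuts the Schreier graph of $\{0,1\}^n$ into two \emph{halves}: the half $L$ containing $1^n$, and the half $R$ containing $1^{n-1}0$. The loop at $v$ is counted with its link. The line $O$ covers this finite graph by running back and forth along it. So the set $O_v=O\cap[v]$ cuts $O$ into \emph{blocks}, each of which is a double cover of one half. A block has two ends in $O_v$, a central link, and a reflection that exchanges its ends. All three capitals occur as central links of $L$-blocks, since the capital at a point of $[1^j0]$ depends on $j$ modulo $3$.

The word $\kappa^{n-1}(a)$ has length $2^n-1$ and takes $1^n$ to $1^{n-1}0$, so it is read along a shortest path. Cutting it at $v$, we write it as $t_Rt_L^{-1}$, where $t_J$ leads from $v$ to the end of the half $J\in\{L,R\}$. Put
\[ V_J=t_J^{-1}Vt_J,\qquad G_J=N_vV_J,\qquad \hat\kappa(g)=t_L^{-1}\kappa^n(g)t_L. \]
Since $\kappa^n(g)$ acts on $[1^n]$ as $g$, we have
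\[ G_v=N_v\rtimes\hat\kappa(\Grig),\qquad \hat\kappa(\Grig)\cong\Grig,\qquad \hat\kappa(V)=V_L. \]
The element $\hat a=\hat\kappa(a)=t_R^{-1}\kappa^{n-1}(c)t_R$ lies in $V_R$ and exchanges $[v0]$ and $[v1]$. One of $b,c,d$ acts trivially on $[1^{n-1}0]$. Let $\hat r\in V_R\cap N_v$ be its conjugate, so that $V_R=\langle\hat a,\hat r\rangle$.

The elements read along closed paths at $v$ in the half $J$ form a group. It is generated by $V_J$ and by the conjugates of the loops at interior vertices. Such a vertex begins with $1^j0$ for some $j\leq n-2$, and its loop acts trivially on $[1^j0]$. So these conjugates lie in $N_{u'}$. Consequently these closed paths give elements of $G_J$, and $G_v$ is generated by $N_{u'}$, $\hat r$ and $\hat\kappa(\Grig)$. It follows that
\begin{equation}
\label{eq:Normal}
N_v \text{ is the normal closure in } G_v \text{ of } N_{u'}\cup\{\hat r\}.
\end{equation}
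The group $G_J$ preserves the pair of ends of every $J$-block, and some element of $V_J$ exchanges the two ends.

\emph{For the rest of this section we assume $k\leq5$.}

\begin{lemma}
\label{lem:Germs}
The following hold.
\begin{enumerate}
\item For $h\in G_{u'}$, conjugation by $\gamma(h,\eta)$ induces an inner automorphism $\theta(h)$ of $\Lambda$, independent of $\eta\in O\cap[u']$.
\item For $g\in N_v$, the function $\gamma(g,\cdot)$ is constant on $O_v$.
\item If $g\in G_J$ fixes the ends $\eta,\eta'$ of a $J$-block, then $\gamma(g,\eta)=\gamma(g,\eta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $h\in K_u$ commutes with $F$, so $\gamma(h,\eta)$ centralizes $\Lambda$ by \eqref{eq:Conj}. Let $w$ be one of $u,u',v$. The group $K_w\leq K_u$ commutes with $N_w$. So \eqref{eq:Conj} and Lemma~\ref{lem:Transitive} show that
\begin{equation}
\label{eq:Half}
\text{for } g\in N_w, \text{ the function } \gamma(g,\cdot) \text{ is constant on } O\cap[w0] \text{ and on } O\cap[w1].
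\end{equation}
Taking $w=u$, we get a surjective homomorphism $\gamma(\cdot,\eta):N_u\to\Lambda$ that does not depend on $\eta\in O\cap[u']$. Since $G_{u'}$ normalizes $N_u$, \eqref{eq:Conj} shows that $\theta(h)$ is well defined and independent of $\eta$. It is inner because $h\in K_u\St(\eta)$ by Lemma~\ref{lem:Transitive}. This proves the first claim.

Next we show that
\begin{equation}
\label{eq:Loop}
\gamma(r,s\eta)=\gamma(r,\eta)\quad\text{if } r,s\in V_J,\ \eta\in O_v \text{ and } r\eta=\eta.
\end{equation}
By \eqref{eq:Conj}, this says that $\theta(s)$ fixes $\gamma(r,\eta)$. Suppose it does not. Then $\Lambda$ is a nonabelian $2$-group on at most five points, so it is dihedral of order $8$. Moreover $\theta(r)$ and $\theta(s)$ generate all of its inner automorphisms. The groups $V_L$ and $V_R$ are conjugate by $t_R^{-1}t_L\in G_{u'}$, so $\theta(V_L)$ contains all inner automorphisms. But each element of $V_L$ fixes a point of $O_v$, so its image under $\theta$ is conjugation by an element of order at most $2$. Conjugation by an element of order $4$ is not of this form. This proves \eqref{eq:Loop}.

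The elements $g\in N_v$ for which $\gamma(g,\cdot)$ is constant on $O_v$ form a normal subgroup of $G_v$, by \eqref{eq:Conj} and the first claim. This subgroup contains $N_{u'}$ by \eqref{eq:Half}. It contains $\hat r$ by \eqref{eq:Half} together with \eqref{eq:Loop} for $s=\hat a$. Now \eqref{eq:Normal} gives the second claim. The third follows from the second and \eqref{eq:Loop}.
\end{proof}

\subsection{The reflection lemma}

\begin{lemma}
\label{lem:Reflection}
Let $I$ be a $J$-block with ends $\eta,\eta'$, and let $g$ be read along a path from $v$ in the half $J$. Then $g(\eta,q)$ and $g(\eta',q)$ have the same color for all $q\in Q$.
\end{lemma}

\begin{proof}
The idea is to reverse the coloring over $I$, and then observe that there is no room in the fibers for a new coloring.

By the third claim of Lemma~\ref{lem:Germs}, the formula $g(\eta,q)\mapsto g(\eta',q)$ defines an automorphism $\iota$ of the labeled graph lying over $I$ in $Y$. It lifts the reflection of $I$. At the other end it has the form $\iota(\eta',q)=(\eta,\tau q)$, where $\tau=\gamma(s,\eta')\gamma(s,\eta)^{-1}$ and $s\in V_J$ exchanges the ends. By the first claim of Lemma~\ref{lem:Germs}, $\tau$ centralizes $\Lambda$. So the permutation $\tau$ of the fiber over $\eta'$ commutes with $\St(\eta')$, and it extends to an automorphism $\tilde\tau$ of the $\Grig$-set $Y$.

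Let $\ell$ be the coloring of $Y$ given by the inclusion $Y\subset X$. Define $\ell'$ to be $\ell$ over the ray attached to $I$ at $\eta$, to be $\ell\circ\iota$ over $I$, and to be $\ell\circ\tilde\tau$ over the ray attached at $\eta'$. These definitions agree over $\eta$ and $\eta'$. So $\ell'$ is a valid coloring, and defines an equivariant map $\Psi:Y\to X$.

The stabilizer of $(\eta,q)$ has finite index in $\St(\eta)$, so $\Psi(\eta,q)$ lies over $\eta$ by Lemma~\ref{lem:Fixed}. It has color $q$, so it equals $(\eta,q)$. By equivariance $\Psi$ is the inclusion, and $\ell'=\ell$.
\end{proof}

It follows from this lemma and the second claim of Lemma~\ref{lem:Germs} that $\gamma(g,\eta)=\gamma(g,\eta')$ for all $g\in G_J$. So every $J$-block $I$ defines a homomorphism
\[ \rho_I=\gamma(\cdot,\eta):G_J\to\Sym(Q), \]
whose restriction to $N_v$ is the same for all blocks.

\subsection{The gluing lemma}

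\begin{lemma}
\label{lem:Gluing}
Let $Z_0$ be a nonempty $G_v$-set and let $f:Z_0\to Q$. Suppose that for $J\in\{L,R\}$, each $G_J$-orbit in $Z_0$ is assigned a $J$-block $I$ such that $f(gz)=\rho_I(g)f(z)$ for all $g\in G_J$ and all $z$ in the orbit. Then there is an equivariant map $\Psi:\Grig\times_{G_v}Z_0\to X$ with the following property. If $g$ is read along a path from $v$ in the half $J$, and $\eta$ is an end of the $J$-block assigned to $z\in Z_0$, then $\Psi(gz)$ has the color of $g(\eta,f(z))$. In particular, $Z_0$ is infinite.
\end{lemma}

\begin{proof}
Every vertex and every edge of the induced $\Grig$-set is reached from $Z_0$ by a path lying over one half. So the prescription is a valid coloring, provided it is well defined. By Lemma~\ref{lem:Reflection} it does not depend on the choice of the end $\eta$. Suppose $gz=g'z'$ for two paths in the same half $J$. Then $h=g'^{-1}g\in G_J$ and $z'=hz$, so
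\[ g(\eta,f(z))=g'(h\eta,f(z')), \]
and the two prescriptions agree. The parts over the two halves meet only in $Z_0$, where both prescribe $f$. The last claim holds because $X$ has no finite orbits.
\end{proof}

\section{There are no smaller covers}
\label{sec:Lower}

We keep the notation of the previous section.

\begin{lemma}
\label{lem:Odd}
If $k\leq5$, then $\Lambda$ is trivial and $k\in\{3,5\}$. For every block $I$, the image of $\rho_I$ is generated by an involution with exactly one fixed point.
\end{lemma}

\begin{proof}
Take any $L$-block $I$ and any $R$-block $I'$. The homomorphisms $\rho_I$ and $\rho_{I'}$ agree on $N_v$, so together they define an action of $N_v\rtimes H$ on $Q$. There is no nonempty invariant set $Q_0\subset Q$ on which this action has exponent dividing $4$. Indeed, by (G2) the action on $Q_0$ would factor through $G_v=N_v\rtimes\hat\kappa(\Grig)$, and $Z_0=Q_0$ would contradict Lemma~\ref{lem:Gluing}.

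If $\Lambda$ is nontrivial, it has a central involution. This involution commutes with the action, by the first claim of Lemma~\ref{lem:Germs}. Its support is thus an invariant set of $2$ or $4$ points, on which we act by a subgroup of the dihedral group of order $8$. We have just excluded this, so $\Lambda$ is trivial.

Now each of $\rho_I$ and $\rho_{I'}$ is trivial on the index $2$ subgroup that fixes the ends of the block. So the action is generated by two elements of order at most $2$. On an orbit of size $1$, $2$ or $4$, such an action has exponent dividing $4$. Hence there is a single orbit, of size $3$ or $5$. Its Schreier graph is a path with an odd number of vertices, so each generator has exactly one fixed point.
\end{proof}

\begin{lemma}
\label{lem:Six}
If $\pi$ is the composition of a factor map $X\to\Voro$ with the map $\Voro\to\Tree$, then $k\geq6$.
\end{lemma}

\begin{proof}
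Suppose $k\leq5$. We may assume that the color of a point determines the capital next to the origin in its image in $\Voro$. For each capital $\alpha$, choose an $L$-block $I_\alpha$ with central link $\alpha$, and let $q_\alpha$ be the fixed point of $\rho_{I_\alpha}$. Choose an $R$-block $I'$ and put $\tau=\rho_{I'}(\hat a)$.

We claim that $\tau q_\alpha\neq q_\beta$ for all $\alpha,\beta$. Otherwise let $Z_0=\{v0,v1\}$, with $f(v0)=q_\alpha$ and $f(v1)=q_\beta$. Both points are fixed by $G_L$, and we assign them the blocks $I_\alpha$ and $I_\beta$. To the single $G_R$-orbit we assign $I'$. This contradicts Lemma~\ref{lem:Gluing}.

So the set $\{q_B,q_C,q_D\}$ is disjoint from its image under $\tau$. Since $k\leq5$, we have $q_\alpha=q_\beta=q$ for some $\alpha\neq\beta$. Let $\eta$ and $\zeta$ be ends of $I_\alpha$ and $I_\beta$. Apply Lemma~\ref{lem:Gluing} to $Z_0=\pi^{-1}(O_v)$, with $f$ the color. Assign to each orbit the block over which it lies, with one exception: to the $G_L$-orbit of $(\eta,q)$, on which $f$ is constantly $q$, assign $I_\beta$.

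The point $\Psi(\eta,q)$ is fixed by $\St(\eta)$ and has color $q$, so it equals $(\eta,q)$ by Lemma~\ref{lem:Fixed}. Hence $t_L(\eta,q)$ has the color of $t_L(\zeta,q)$. But by (G6), the capitals next to the origin in their images are $\alpha$ and $\beta$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:Seven}
Some fiber of $\pi$ has at least $7$ points.
\end{lemma}

\begin{proof}
First let $k\leq5$. For each capital $\alpha$, take a sequence $\eta_j$ of ends of $L$-blocks with central link $\alpha$ that converges to $t_L^{-1}1^\infty$. Passing to a subsequence, we may assume that these blocks define the same homomorphism $\rho$, and that $(\eta_j,q)$ converges to a point $x_{\alpha,q}$ for each $q\in Q$. For $s\in V_L$, the color of $sx_{\alpha,q}$ is $\rho(s)q$.

If $q$ is not the fixed point of $\rho$, then these four colors determine $q$ and the kernel of $\rho$ on $V_L$, and the kernel determines $\alpha$. This gives $3(k-1)\geq6$ distinct points over $t_L^{-1}1^\infty$. A fixed point $q$ gives one more, for which the four colors are equal.

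It remains to exclude the case that all fibers have exactly $k=6$ points. In that case $x\mapsto(\pi(x),x_e)$ is a continuous bijection $\pi^{-1}([u])\to[u]\times Q$, hence a homeomorphism. The translates of $[u]$ cover $\Tree$, so $\pi$ is open. An open constant-to-$1$ factor of an expansive action of a finitely generated group is expansive \cite[Section~8]{GS}. But $\Tree$ is infinite and $\Grig$ acts on it by isometries, so it is not expansive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
The third claim follows from Lemmas~\ref{lem:Odd} and~\ref{lem:Seven}.

Suppose $X\to\Voro$ has a fiber with at most $5$ points. By Lemma~\ref{lem:Generic} such fibers occur over a residual set, hence over a point whose image in $\Tree$ is regular. By (G6) the composition $X\to\Tree$ then has $k\leq5$, which contradicts Lemma~\ref{lem:Six}.

Suppose the least fiber size of $X\to\Vee$ is $j\leq2$. By Lemma~\ref{lem:Generic} there is a point of $\Vee$ with regular image in $\Tree$ such that both it and its reversal have $j$ preimages. Every fiber of $\Vee\to\Tree$ has at least two points, so the composition $X\to\Tree$ has $k=2j\in\{2,4\}$. This contradicts Lemma~\ref{lem:Odd}.
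\end{proof}

\end{document}
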